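# The spectrum of the open $G_2$ spin chain from a single splitting identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inhomogeneous $T-Q$ solution of the $G_2$ spin chain with non-diagonal boundaries, found by Li, Cao, Sun, Yang, Shi and Wang, is proved without a hierarchy of fused matrices. One identity, valid for every spectral parameter, expresses the 34-dimensional transfer matrix through the two smaller ones. The boundary fusion that remains reduces to seven scalar evaluations. Every eigenvalue is shown to have the $T-Q$ form, for all inhomogeneities and boundary parameters. The periodic chain follows as a limit.

*Keywords:* Bethe Ansatz; Lattice Integrable Models

## 1 Introduction

The simplest integrable chain with an exceptional symmetry is built from Ogievetsky's $G_2$-invariant $R$-matrix [2]. Its periodic spectrum was studied in [3, 4]. Yung and Batchelor treated diagonal boundaries by the analytic Bethe ansatz [5], and MacKay and Short described the reflection matrices parametrized by $G_2/SO(4)$ [6].

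For a family of non-diagonal boundaries, Li, Cao, Sun, Yang, Shi and Wang [1] obtained closed functional relations and expressed the spectrum by an inhomogeneous $T-Q$ relation. Their derivation fuses $R$- and $K$-matrices with projectors of ranks 15, 34, 49 and 231. It also needs $R$-matrices on $\mathbf{15}\otimes\mathbf{15}$ and $\mathbf{34}\otimes\mathbf{34}$. Two further steps rest there on a count of conditions and on numerics for one and two sites: that the relations determine the spectrum, and that the $T-Q$ relation exhausts it.

In this paper we give a simpler derivation and prove these two steps. The 34-dimensional auxiliary space of [1] is the quotient of $\mathbf 7\otimes\mathbf 7$ by the 15-dimensional one, so no second fusion has to be computed. The crossing relations and special values of the fused transfer matrices, and two of the product identities, are read off from the zeros and poles of two scalar functions.

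The $T-Q$ formulas are those of [1], and several tools are borrowed. Fusion comes from [7, 8, 9] and boundary crossing from [10, 6]. The splitting identity is an open-chain version of the first relation of the $G_2$ $T$-system [11, 4]. Comparing the number of solutions of functional relations with the number of eigenvalues follows [12]. The second $Q$-function is built as for the open XXX chain [13, 14]. Asymptotic counting of Bethe roots goes back to [15, 16]. Besides the defining properties of the model, the only special result quoted without proof is a count of $sl_2$ Gaudin roots [17].

Sections 2 and 3 describe the model. Section 4 gives the functional relations, section 5 the main theorem, and section 6 the periodic case. Appendix A contains all the fusion calculations, and Appendix C checks the $T-Q$ formulas. Appendices B and D supply the two steps not proved in [1].

## 2 The $R$-matrix and its properties

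Let $V$ be the 7-dimensional representation of $G_2$. Transposition always refers to its invariant symmetric form. On $V\otimes V=\mathbf 1\oplus\mathbf 7\oplus\mathbf{14}\oplus\mathbf{27}$ the matrix $R(u)$ has the eigenvalues

$$
\begin{aligned}
r_1&=(u-1)(u+4)(u-6),& r_7&=(u+1)(u-4)(u+6),\\
r_{14}&=(u-1)(u+4)(u+6),& r_{27}&=(u+1)(u+4)(u+6).
\end{aligned}
$$

It satisfies the Yang–Baxter equation, $R_{12}=R_{21}$, and [2, 3]

$$
R(0)=24\,\mathcal P,\qquad R(u)R(-u)=\rho(u),\qquad R(u)^{t_1}=R(u)^{t_2}=-R(-u-6).\tag{2.1}
$$

Here $\mathcal P$ is the permutation and $\rho(u)=(1-u^2)(16-u^2)(36-u^2)$. We put $\check R=\mathcal PR$. At infinity $R=u^3+(9+\Omega)u^2+\cdots$, where $\Omega\in\mathfrak g_2\otimes\mathfrak g_2$ is the Casimir tensor, equal to 2 on $\mathbf{27}$.

For $k=1,4,6$ let $E_k=\operatorname{im}R(-k)=\ker R(k)$. Thus

$$E_1=\mathbf 1\oplus\mathbf{14},\qquad E_4=\mathbf 7,\qquad E_6=\mathbf 1 .$$

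We fix an equivariant isometry $\iota:V\to E_4$.

## 3 The open $G_2$ chain

All involutions in $G_2$ are conjugate and have trace $-1$ on $V$. For any two of them, the matrices

$$K^-(u)=1-2u\sigma,\qquad K^+(u)=1+2(u+6)\tilde\sigma$$

solve the reflection equation and its dual [5, 6]. The commuting transfer matrices [7] are

$$t(u)=\operatorname{tr}_0K_0^+(u)U_0(u),\qquad U_0=T_0K^-_0\hat T_0,$$

$$T_0=R_{01}(u-\theta_1)\cdots R_{0N}(u-\theta_N),\qquad \hat T_0=R_{0N}(u+\theta_N)\cdots R_{01}(u+\theta_1).$$

The Hamiltonian is $t'(0)/t(0)$ at $\theta_j=0$. We write

$$P(u)=\prod_{j=1}^N(u^2-\theta_j^2),\qquad \chi=\operatorname{tr}_V\sigma\tilde\sigma,\qquad \bar\chi=\operatorname{tr}_{E_1}\sigma\tilde\sigma .$$

Section 4 and Appendices A and B allow arbitrary involutions. Elsewhere we take the boundaries of [1]. These lie in the subgroup $SL_3$ which, in the basis of [1], fixes $|4\rangle$ and acts on $(|1\rangle,|5\rangle,|6\rangle)$ and dually on $(|7\rangle,|3\rangle,-|2\rangle)$. They are

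$$\sigma=\tfrac12nn^T-1,\qquad \tilde\sigma=\tfrac12\tilde n\tilde n^T-1,\qquad n\cdot n=\tilde n\cdot\tilde n=4 .$$

The parameters of [1] are $(c_1,c_2,c_3)=(-n_1n_2,-n_1n_3,n_2n_3)$, similarly for $\tilde n$, and

$$x=\tfrac14(n\cdot\tilde n)^2-4 .$$

One finds $\chi=7+2x$ and $\bar\chi=(x+3)(x+5)$.

One $U(1)$ symmetry survives. For $x\ne0$ choose a unit vector $e$ orthogonal to $n$ and $\tilde n$. Then $J=3ee^T-1\in sl_3$ commutes with $K^\pm$ and has eigenvalues $2,1,1,0,-1,-1,-2$ on $V$. Let $\mathcal H_L$ be the sector of total charge $2N-L$, so that

$$\sum_L\dim\mathcal H_L\,z^L=(1+2z+z^2+2z^3+z^4)^N.\tag{3.1}$$

The automorphism $A\mapsto(A^T)^{-1}$ of $SL_3$ is induced by an element of $G_2$. It fixes $\sigma,\tilde\sigma$ and reverses $J$. Hence opposite charges carry the same spectrum.

## 4 Functional relations of the transfer matrices

A subscript on the polynomials $P,Q,S,\tau$ denotes a shift, as in $P_k=P(u+k)$. "Generic" means outside a proper algebraic subset. Define

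$$
\begin{aligned}
\beta(u)&=-\frac{(u-1)(u+6)(u+\frac52)^2}{(u+2)(u+3)}\,P_{-1}P_1P_4P_6,\\
\gamma(u)&=-\frac{u(u+5)}{4(u+2)(u+3)(u+\frac12)(u+\frac92)}\,P_0P_5,\\
\varphi(u)&=-4\,\frac{(u-4)(u-\frac12)(u+1)^2(u+\frac52)(u+6)}{(u-2)(u-1)(u+3)(u+4)}\,P_{-4}P_1P_6 .
\end{aligned}
$$

### 4.1 The splitting identity

The product $t(u)t(u-1)$ is a trace over $V\otimes V$. Splitting it into the traces over $E_1$ and over the quotient gives

$$t(u)t(u-1)=\beta(u)\,\bar t(u-\tfrac12)+\gamma(u)\,\tilde t(u-\tfrac12).\tag{4.1}$$

We abbreviate the first term by $B(u)$. Appendix A proves that $\bar t$ and $\tilde t$ are polynomials, with

$$t=-4\chi u^{6N+2}+\cdots,\quad \bar t=-16\bar\chi u^{4N+2}+\cdots,\quad \tilde t=-64(\chi^2-\bar\chi)u^{8N+6}+\cdots,\tag{4.2}$$

and that they are the fused transfer matrices of [1]. It also proves $t(u)=t(-u-6)$ and, for $\theta=\theta_j$,

$$t(\theta)t(\theta-6)=\varphi(\theta)\varphi(-\theta),\tag{4.3}$$

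$$t(\theta)t(\theta-4)=\varphi(\theta)\,t(\theta-2),\tag{4.4}$$

$$t(\theta)B(\theta-3)=\varphi(\theta)\,[\,t(\theta-2)t(\theta-3)-B(\theta-2)\,].\tag{4.5}$$

These are identities of rational functions of the $\theta_j$, which may therefore be taken generic.

### 4.2 Crossing relations and special points

At the $4N+2$ zeros of $\gamma$, identity (4.1) reads

$$t(u)t(u-1)=B(u),\qquad u=0,\ \pm\theta_j,\ -5,\ -5\mp\theta_j .\tag{4.6}$$

These values and the leading term determine $\bar t$ in terms of $t$. Hence $t,\bar t,\tilde t$ all commute.

The functions $\beta$, $\gamma$ and $t(u)t(u-1)$ are invariant under $u\to-5-u$. So $\bar t(u)-\bar t(-u-6)$ has $4N+2$ zeros and degree at most $4N+1$. Therefore $\bar t$ is crossing symmetric, and by (4.1) so is $\tilde t$. Multiplying (4.4) and (4.5) by $t(-\theta)$ now gives the same relations at $\theta=-\theta_j$.

By (4.1), the right side of (4.5) is $\varphi(\theta)\gamma(\theta-2)\tilde t(\theta-\frac52)$. Since $\beta$ vanishes at $\theta-4$ and $\theta-6$, equations (4.1), (4.3) and (4.4) give

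$$
\begin{aligned}
\gamma(\theta-4)\,t(\theta)\tilde t(\theta-\tfrac92)&=\varphi(\theta)\,t(\theta-2)t(\theta-5),\\
\gamma(\theta-6)\,t(\theta)\tilde t(\theta-\tfrac{13}2)&=\varphi(\theta)\varphi(-\theta)\,t(\theta-7).
\end{aligned}\tag{4.7}
$$

Unitarity, followed by (4.6) at $u=0$, gives

$$t(0)=-5P(1)P(4)P(6),\qquad t(-1)=-\tfrac54P(1)\,\bar t(-\tfrac12).\tag{4.8}$$

The value of (4.1) at $u=-6$ and its residues at $u=-2,-\frac12$ give

$$\tilde t(-\tfrac{13}2)=330P(4)\,t(-7),\qquad \tilde t(-\tfrac52)=\tfrac{15}2P(1)P(4)\,\bar t(-\tfrac72),\qquad \tilde t(-1)=0 .$$

This recovers all the functional relations of [1], with two misprints corrected. There $\frac{15}2$ carries a minus sign, and the second relation (4.7) has $P(\theta+4)$ in place of $P(\theta-4)$.

### 4.3 The closed system

Let (F) be the system (4.2)–(4.6), (4.8) for two crossing-symmetric scalar polynomials $\Lambda,\bar\Lambda$ in place of $t,\bar t$.

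**Proposition 1.** *For any boundaries and generic $\theta_j$, the solutions of* (F) *are exactly the joint eigenvalues of $t$ and $\bar t$.*

The proof is in Appendix B.

## 5 The inhomogeneous $T-Q$ relation

Given polynomials $Q(u)=Q(-1-u)$ and $\tau(u)=\tau(-4-u)$, set

$$
\begin{aligned}
Z_1&=-4\,\frac{(u+1)(u+6)(u+\frac12)(u+\frac52)}{(u+2)(u+3)}\,P_1P_4P_6\,\frac{Q_{-1}}{Q_0},\\
X&=-4\,\frac{u(u+6)(u+\frac52)}{u+3}\,P_0P_4P_6\,\frac{Q_1\tau_0}{Q_0Q_3},\\
Z_4&=-4\,\frac{u(u+6)(u+\frac52)(u+\frac72)}{(u+2)(u+4)}\,P_0P_3P_6\,\frac{Q_1Q_4}{Q_2Q_3},
\end{aligned}
$$

and $Y(u)=X(-u-6)$, $Z_7(u)=Z_1(-u-6)$. Writing $f^-=f(u-1)$, define

$$
\begin{aligned}
\Lambda(u)&=Z_1+X+Z_4+Y+Z_7,\\
\beta(u)\bar\Lambda(u-\tfrac12)&=Z_1(X+Z_4+Y+Z_7)^-+(X+Z_4+Y)Z_7^-+XY^-,\\
\gamma(u)\tilde\Lambda(u-\tfrac12)&=\Lambda\Lambda^--\beta(u)\bar\Lambda(u-\tfrac12).
\end{aligned}\tag{5.1}
$$

Call $Q$ *regular* if its zeros are simple and it is coprime to $Q_k$ for integers $0<|k|\le11$ and to $P_k$ for integers $|k|\le11$.

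**Theorem.** *Let $n,\tilde n$ and the $\theta_j$ be arbitrary. Every joint eigenvalue of $t,\bar t,\tilde t$ has the form (5.1), where*

$$(u+2)\,\tau_0S_0=(u+\tfrac12)Q_3S_{-3}+(u+\tfrac72)Q_0S_3+x(u+2)Q_0Q_3,\tag{5.2}$$

$$Q=\prod_{k=1}^{L_1}\big[(u+\tfrac12)^2+(\mu_k^{(1)})^2\big],\qquad S=\prod_{k=1}^{L_2}\big[(u+2)^2+(\mu_k^{(2)})^2\big].$$

*Here $L_2\le L_1\le2N$, and $L_2=L_1$ if $x\neq0$. The Bethe ansatz equations hold in the form*

$$Q\ \text{ divides }\ (u+1)P_1Q_{-1}S_0+uP_0Q_1S_{-3},\qquad S\ \text{ divides the right side of (5.2)}.\tag{5.3}$$

*Conversely, let the $\theta_j$ be generic. Then any coprime $Q,S$ of this form that satisfy (5.3), with $Q$ regular, give a joint eigenvalue.*

Up to sign, $Q$ and $S$ are the functions $Q^{(1)}$ and $Q^{(2)}$ of [1]. The three terms of (5.2) split $X$ into its $Z_2+Z_3+f_1$, and $Y$ into its $Z_5+Z_6+f_2$. Evaluating (5.3) at $u=i\mu^{(1)}_k-\frac12$ and $u=i\mu^{(2)}_k-2$ gives its Bethe equations. For $x=0$ the inhomogeneous term, which forces $L_2=L_1$, is absent.

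We first work without $S$. Let $Q$ be regular and monic of degree $2L$, and let $\tau=(2+x)u^{2L}+\cdots$. We call $(Q,\tau)$ a *Bethe pair of level $L$* if

$$Q\ \text{ divides }\ (u+1)(u+\tfrac12)P_1Q_{-1}Q_3+u(u+2)P_0Q_1\tau_0.\tag{5.4}$$

**Proposition 2.** *For generic $\theta_j$, every Bethe pair gives a solution of* (F) *through (5.1).*

**Proposition 3.** *Let $x$ be transcendental, $N\ge2L$, and the $\theta_j$ generic. Then every joint eigenvalue on $\mathcal H_L$ comes from a Bethe pair of level $L$.*

These are proved in Appendices C and D.

*Proof of the theorem.* For the converse, (5.2) defines a polynomial $\tau$, because its right side is odd about $u=-2$. Then (5.3) implies (5.4), and Propositions 1 and 2 apply.

Now take any joint eigenvalue. We use the continuity of the joint spectrum of commuting matrices. First approximate the boundaries by ones with transcendental $x$. By section 3, the approximating eigenvalue occurs in some $\mathcal H_L$ with $L\le2N$.

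Next add $3N$ sites with large inhomogeneities. When one inhomogeneity $\theta_*$ tends to infinity, $t/(-\theta_*^2)^3$ and $\bar t/(-\theta_*^2)^2$ tend to the transfer matrices without that site. Giving each new site charge 2 leaves $L$ unchanged. By Proposition 3, our eigenvalue is thus a limit of rescaled expressions (5.1) for Bethe pairs of level at most $2N$, and the rescaled polynomials $P$ converge to the given one.

Pass to a subsequence along which $L_1$ pairs of zeros of $Q$ converge and the others tend to infinity. Rescale $Q$ and $\tau$ by a common constant, so that $Q$ converges to a monic polynomial of degree $2L_1$. For the limiting $P$ and $Q$, the linear map $\tau\mapsto X+Y$ is injective on polynomials, since $X+Y\sim-8u^2P^3\tau/Q$ at infinity. As $X+Y=\Lambda-Z_1-Z_4-Z_7$ converges, so does $\tau$. Hence (5.1) holds in the limit, and (4.2) gives $\tau=(2+x)u^{2L_1}+\cdots$.

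It remains to construct $S$. Put

$$DS=(u+2)\tau_0S_0-(u+\tfrac12)Q_3S_{-3}-(u+\tfrac72)Q_0S_3 .$$

Before the limit, multiplying the conditions (5.4) at two zeros $w$ and $-1-w$ of $Q$ gives

$$(w+2)(w-1)\,\tau(w)\tau(w-3)=(w+\tfrac12)^2Q(w+3)Q(w-3).\tag{5.5}$$

So $DS(w)=DS(w-3)=0$ is a single linear condition on $S$.

The polynomials $S(u)=S(-4-u)$ of degree at most $2L_1$ form a space of dimension $L_1+1$. Choose one of unit norm that satisfies this condition for one zero $w$ from each convergent pair. As $DS$ is odd about $-2$, it vanishes at $-2$ and at all convergent zeros of $Q_0Q_3$. Together with (5.4), this also makes the first expression in (5.3) vanish at the convergent zeros of $Q$.

A subsequence gives a limit $S\ne0$ that satisfies the first condition (5.3), and for which $(u+2)Q_0Q_3$ divides $DS$. Comparing degrees,

$$DS=x\,s_0\,(u+2)Q_0Q_3,$$

where $s_0$ is the coefficient of $u^{2L_1}$ in $S$. If $x\ne0$, then $DS\sim xuQS\neq0$, so $s_0\neq0$. In either case, making $S$ monic gives (5.2). ∎

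## 6 The periodic boundary condition

Take $\tilde\sigma=\sigma$, shift $u$ and all $\theta_j$ by $\Theta$, and let $\Theta\to\infty$. Up to scalars, $\hat T$ and $K^+K^-$ tend to the identity, so $t,\bar t,\tilde t$ tend to the periodic transfer matrices. Relations (4.1) and (4.3)–(4.7) survive with $P=\prod_j(u-\theta_j)$ and with the prefactors of the products of $P$'s deleted. In particular, $\varphi(\theta)\varphi(-\theta)$ becomes $\prod_{k=1,4,6}P(\theta+k)P(\theta-k)$.

The limiting argument of section 5 applies in the shifted variable. Let $L_1$ now count the zeros of $Q$ that remain finite, and take $S$ of degree at most $L_1$ with no symmetry imposed. By (5.5) there is again one condition per zero. In the limit, $\tau_0S_0-Q_3S_{-3}-Q_0S_3$ is divisible by $Q_0Q_3$ and has smaller degree. Therefore

$$\tau_0S_0=Q_3S_{-3}+Q_0S_3,$$

and $Q$ divides $P_1Q_{-1}S_0+P_0Q_1S_{-3}$. Thus every periodic eigenvalue has the homogeneous $T-Q$ form of [3, 1].

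## 7 Conclusions

The functional relations of the open $G_2$ chain follow from the splitting identity (4.1) and the three local relations (4.3)–(4.5). They characterize the spectrum for generic inhomogeneities. The $T-Q$ relation of [1] gives every eigenvalue, including those of the homogeneous chain and hence all energies $\Lambda'(0)/\Lambda(0)$.

## Appendix A: Fusion in the tensor square

In this appendix $1,2,3$ label auxiliary spaces and $j$ labels a site.

### A.1 The $R$-matrices

By the Yang–Baxter equation, $\mathcal L_k(u)=R_{1j}(u)R_{2j}(u-k)$ preserves $E_k\otimes V$. From (2.1),

$$\mathcal L_k(0)=24R_{12}(-k)\mathcal P_{1j},\quad \mathcal L_k(k)=24\mathcal P_{2j}R_{12}(k),\quad \mathcal L_k(u)^{t_j}=\mathcal P_{12}\mathcal L_k(k-6-u)\mathcal P_{12}.\tag{A.1}$$

So $\mathcal L_k$ vanishes on $E_k$ at $u=k,-6$, and on the quotient at $u=0,k-6$. Crossing and unitarity give $\mathcal L_6=-\rho(u)$ on $E_6$.

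For $k=4$ we have the bootstrap relation

$$\mathcal L_4(u)\,\iota=m(u)\,\iota\,R(u-2),\qquad m(u)=(u+1)(u-4)(u+6).\tag{A.2}$$

To prove it, compare $F=\iota^t\mathcal L_4\iota$ with $F_0=m(u)R(u-2)$. Both begin with $u^6+(6+\Omega)u^5$, and both vanish at $4$ and $-6$. The tensor $\iota$ is totally antisymmetric and $R(-4)=48\,\iota\iota^t$. So (A.1) gives $F(0)=24R(-4)^{t_j}=F_0(0)$, and crossing gives $F(-2)=F_0(-2)$. Hence

$$F-F_0=C\,u(u+2)(u-4)(u+6)$$

for a constant matrix $C$. Both $F$ and $F_0$ satisfy $F(u)F(4-u)=\rho(u)\rho(u-4)$. The coefficient of $u^{10}$ gives $C=0$.

For $k=1$ we have $\mathcal L_1(-4)R_{12}(-1)=R_{12}(-1)R_{2j}(-5)R_{1j}(-4)$. This is zero by (A.2), since $m(-1)=0$. Crossing gives another zero at $u=-1$. Thus $\mathcal L_1$ is divisible by $(u-1)(u+1)(u+4)(u+6)$ on $E_1$, and by $u(u+5)$ on the quotient.

### A.2 The $K$-matrices

Put $z=2u-k$, $\kappa=-z-k$ and $\kappa'=k-z$. By the reflection equation,

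$$K_1^-(u)R_{12}(z)K_2^-(u-k)=(1+\kappa\sigma_1)R(z)(1+\kappa'\sigma_2)\tag{A.3}$$

preserves $E_k$. It commutes with the centralizer $SO(4)$ of $\sigma$, under which $E_k$ is multiplicity free. So it is a scalar on each constituent.

Take a unit vector $\omega$ in a constituent, with $R\omega=r\omega$ and $\sigma_1\sigma_2\omega=\nu\omega$. Write $\sigma_2\omega=c\omega+\omega'$, where $\omega'$ lies in another eigenspace of $R$, with eigenvalue $r'$. The scalar is

$$r(1+\nu c\kappa)(1+c\kappa')+\nu(1-c^2)\kappa\kappa' r' .$$

| $k$ | constituent | $\nu$ | $c$ | $r'$ | scalar |
|---|---|---|---|---|---|
| 1 | $\mathbf 1$ | $1$ | $-1/7$ | $r_{27}$ | $(z+4)\,d_1$ |
| 1 | $8\subset\mathbf{14}$ | $-1$ | $0$ | $r_{27}$ | $-(z+4)\,d_1$ |
| 1 | $3\subset\mathbf{14}$ | $1$ | $1/3$ | $r_7$ | $(z-4)\,d_1$ |
| 1 | $3'\subset\mathbf{14}$ | $1$ | $-1$ | none | $(z+4)\,d_1$ |
| 4 | $4\subset\mathbf 7$ | $-1$ | $0$ | $r_{27}$ | $(1+z)\,d_4$ |
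| 4 | $3\subset\mathbf 7$ | $1$ | $-1/3$ | $r_{14}$ | $(1-z)\,d_4$ |
| 6 | $\mathbf 1$ | $1$ | $-1/7$ | $r_{27}$ | $d_6$ |

Here

$$
\begin{gathered}
d_1=z(z-1)(z+2)(z+6),\qquad d_4=-(z-4)(z+3)(z+5)(z+6),\\
d_6=(z-6)(z+1)(z+4)(z+5)(z+7).
\end{gathered}
$$

To obtain $c$ and $r'$, let $V_+$ and $V_-$ be the eigenspaces of $\sigma$, of dimensions 3 and 4. For the singlet, $c=\frac17\operatorname{tr}\sigma$. If $\nu=-1$, then $\sigma_2\omega$ is symmetric and traceless. Finally, $\wedge^2V_+=3$ and $\wedge^2V_-=3\oplus3'$. In an octonion basis, $\iota$ sends a basis vector of $V_+$ to three terms of equal norm, one in $\wedge^2V_+$ and two in $\wedge^2V_-$. This gives $c=-\frac13$, and $c=\frac13$ for the orthogonal copy.

In particular, (A.3) acts on $E_4$ as $d_4K^-(u-2)$. For $k=1$ it is divisible by $d_1$ on $E_1$. On the quotient it is divisible by $z(z+1)$, since it vanishes at $z=0$ and has image in $E_1$ at $z=-1$.

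### A.3 Crossing of $t$

Regard $K(u)=1-2u\sigma$ as a vector in $\mathbf 1\oplus\mathbf{27}\subset V\otimes V$. The values of $r_1$ and $r_{27}$ give

$$R(2u+6)\,|K(u)\rangle=-2u(2u+7)(2u+10)\,|K(-u-6)\rangle.\tag{A.4}$$

By (2.1), $t(u)=(-1)^N\langle K^+(u)|T_1(u)T_2(-u-6)|K^-(u)\rangle$. Use (A.4) to extract $R_{12}(2u+6)$ from the left vector. Move it through $T_1T_2$ and absorb it in the right vector. The result is $t(-u-6)$.

### A.4 Product identities

For a numerical matrix $R$ on a tensor product, let $R^\flat=((R^{t_2})^{-1})^{t_2}$. Contracting indices gives, for operator-valued $A$ and $C$,

$$\operatorname{tr}A\,\operatorname{tr}C=\operatorname{tr}(R^\flat A_1RC_2).\tag{A.5}$$

The operation $\flat$ inverts scalar factors. By block triangularity, it commutes with restriction to an invariant subspace of either factor. For our matrix, $R^\flat(z)=R(-z-12)/\rho(z+6)$.

Give space $a$ the parameter $u_a$, and write $R_{ab}=R_{ab}(u_a+u_b)$. By (A.5), a product of two or three transfer matrices is the trace of $M=\mathcal K\,\mathcal U$, where

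$$\mathcal U_{12}=U_1R_{12}U_2=T_1T_2\,K^-_1R_{12}K^-_2\,\hat T_1\hat T_2,\qquad \mathcal K_{12}=K_2^+R_{12}^\flat K_1^+,$$

$$\mathcal U_{123}=\mathcal U_{12}R_{13}R_{23}U_3=U_1R_{12}R_{13}\,\mathcal U_{23},$$

$$\mathcal K_{123}=K_3^+R^\flat_{23}R^\flat_{13}\mathcal K_{12}=\mathcal K_{23}R^\flat_{13}R^\flat_{12}K_1^+ .$$

By the Yang–Baxter and reflection equations, $\check R_{a,a+1}(u_a-u_{a+1})$ intertwines each of $\mathcal K,\mathcal U$ with the same operator for exchanged $u_a,u_{a+1}$.

Take $(u_1,u_2)=(u,u-k)$. All factors then preserve $E_k$. The matrix $\rho(z+6)\mathcal K_{12}$ is (A.3) for $\tilde\sigma$, with $z\to-z-12$ and the two spaces exchanged. So a divisor $d(z)$ found in A.2 contributes the factor

$$d(z)\,d(-z-12)/\rho(z+6).$$

Multiply this by the bulk divisors of A.1. For $k=1$ the result is $4\beta(u)$ on $E_1$ and $\gamma(u)$ on the quotient. This proves (4.1) with polynomial $\bar t,\tilde t$. The leading term $16u^{12N+4}\,\tilde\sigma\sigma\otimes\tilde\sigma\sigma$ of $M$ gives (4.2). In the same way, the traces over $E_6$ and $E_4$ are $\varphi(u)\varphi(-u)$ and $\varphi(u)t(u-2)$.

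Permuting the inhomogeneities conjugates $U$ by $\check R$-matrices in the quantum space. We may thus assume that $\theta$ belongs to the first site. At $u=\theta$, (A.1) puts the image of $M$ in $E_k$, so the quotient contributes nothing to the trace. This proves (4.3) and (4.4).

For (4.5), consider

$$\Phi=\check R_{23}(-1)(\iota\otimes1):V\otimes V\to V^{\otimes3},\qquad G=\operatorname{im}\Phi .$$

Since $R(3)$ is invertible and $m(3)\ne0$, (A.2) at $u=3$ gives $\ker\Phi=\ker R(1)=E_1$. Fusion followed by exchange shows that $\Phi$ intertwines $\mathcal K$ and $\mathcal U$ separately up to scalars, and that

$$M(u,u-3,u-4)\,\Phi=\varphi(u)\,\Phi\,M(u-2,u-3).$$

Here the scalars from $R_{13}R_{23}$ and $R^\flat_{23}R^\flat_{13}$ cancel. Therefore

$$\operatorname{tr}_GM(u,u-3,u-4)=\varphi(u)\gamma(u-2)\,\tilde t(u-\tfrac52).\tag{A.6}$$

As $R(-3)$ is invertible, the Yang–Baxter equation gives

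$$G=\operatorname{im}\,\check R_{23}(-1)\check R_{12}(-4)\check R_{23}(-3)=R_{12}(-3)R_{13}(-4)(V\otimes E_1)\subset V\otimes E_1 .$$

This is the 34-dimensional auxiliary space of [1], and (A.6) identifies the two definitions of $\tilde t$. The matrix $\bar t$ is defined there, as here, by the trace over $E_1$.

At $u=\theta$, the operator $\mathcal U_{123}$ begins with

$$R_{1j}(0)R_{2j}(-3)R_{3j}(-4)=24R_{12}(-3)R_{13}(-4)\mathcal P_{1j},$$

and the rest of it preserves $V\otimes E_1$. So $M$ maps $V\otimes E_1$ into $G$, and its traces over these two spaces agree. The first trace is $t(\theta)B(\theta-3)$ by (A.5). This proves (4.5).

## Appendix B: Proof of Proposition 1

We show that (F) has at most $7^N$ solutions when the sites are far apart. Put $\theta_j=\vartheta_j/\varepsilon$, with the $\vartheta_j^2$ distinct and nonzero. With $w=u+3$, write

$$\Lambda=-4w^2P(w)^3\Big\{\chi+\frac{\lambda_0}{w^2}+\sum_j\sum_{k=1}^3\lambda_{jk}\big[(w-\theta_j)^{-k}+(-w-\theta_j)^{-k}\big]\Big\}.$$

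Write $\bar\Lambda$ likewise, with prefactor $-16w^2P(w)^2$, constant $\bar\chi$, and coefficients $\bar\lambda_0,\bar\lambda_{j1},\bar\lambda_{j2}$. Conditions (4.8) make $\lambda_0,\bar\lambda_0$ affine functions of the other $5N$ unknowns, with coefficients holomorphic at $\varepsilon=0$.

Let $A=1+\max|\lambda_{jk}|$ and $\bar A=1+\max|\bar\lambda_{jk}|$. For bounded $y$,

$$
\begin{aligned}
p_j(y)&:=\frac{\Lambda(\theta_j-3+y)}{-96\,\theta_j^2P'(\theta_j)^3}=\frac{\chi y^3+\lambda_{j1}y^2+\lambda_{j2}y+\lambda_{j3}}{24}+O(\varepsilon A),\\
\bar p_j(y)&:=\frac{\bar\Lambda(\theta_j-3+y)}{-384\,\theta_j^2P'(\theta_j)^2}=\frac{\bar\chi y^2+\bar\lambda_{j1}y+\bar\lambda_{j2}}{24}+O(\varepsilon(A+\bar A)).
\end{aligned}
$$

By section 4.2, (F) consists of five equations per site, holomorphic at $\varepsilon=0$. Up to coefficients $1+O(\varepsilon)$, they are

$$
\begin{gathered}
p(3)p(-3)=-1,\qquad p(3)p(-1)=-p(1),\qquad p(\pm3)p(\pm2)=-\bar p(\pm\tfrac52),\\
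p(3)\bar p(-\tfrac12)+p(1)p(0)=\bar p(\tfrac12).
\end{gathered}\tag{B.1}
$$

**The count at $\varepsilon=0$.** The sites decouple. Put $h=p(3)$ and $c=h+h^{-1}$. The first two equations and the third difference of the cubic $p$ give $3(h+1)p(-1)=2\chi-c$. If $\chi\ne-1$, then $h\ne-1$, and $h$ determines $p$ and $\bar p$ by interpolation. The last equation becomes

$$(h-1)\big[c^3-(\chi-1)c^2+(\bar\chi-3)c-\chi^2+2\chi+2\bar\chi-3\big]=0 .$$

So there are at most $7^N$ solutions, counted with multiplicity.

**No solution escapes to infinity.** Suppose $\varepsilon\to0$ while the other parameters converge. Let $H=\max_{j,\pm}|p_j(\pm3)|=O(A)$. The equations for $\bar p(\pm\frac52)$ give $\bar A=O(HA)$. If $A\to\infty$, one of two cases holds along a subsequence.

1. *$H=o(A)$.* For some $j$, $p_j/A$ tends to a nonzero quadratic vanishing at $\pm3$. The second equation gives $p_j(3)\to-1$. In the last equation, $p_j(1)p_j(0)$ has exact order $A^2$ and the other terms are $O(HA)$. This is impossible.

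2. *$A=O(H)$.* Changing the sign of a $\theta_j$ if necessary, let $h=p_j(3)$ have modulus $H$. Then $p_j/h$ tends to a nonzero quadratic with zeros $-3$ and $-1$. Also $\bar p_j/h^2$ tends to a polynomial of degree at most one. By (B.1), this polynomial vanishes at $-\frac52$ and $-\frac12$ but not at $\frac52$. This is impossible too.

**Conclusion.** Near any point with $\varepsilon=0$ in the space of parameters $(\varepsilon,\vartheta,\sigma,\tilde\sigma)$, we have a square holomorphic system with uniformly bounded solutions. Their number with multiplicity is therefore finite and constant, hence at most $7^N$. Each solution persists under perturbation.

The operator with eigenvalues $p_j(3)$ tends to $(\sigma\tilde\sigma)_j$ as $\varepsilon\to0$. An involution of $G_2$ inverts a maximal torus, so every element of that torus is a product of two involutions. Thus $\sigma\tilde\sigma$ generically has seven distinct eigenvalues.

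On a dense set of parameters there are consequently $7^N$ distinct joint eigenvalues, and they exhaust the solutions. By persistence, every solution at any nearby parameter with $\varepsilon\ne0$ is a limit of joint eigenvalues, and so is itself one. For fixed boundaries, the set of $\theta$ where the assertion holds is constructible and has nonempty interior. It therefore contains a nonempty Zariski open set. ∎

## Appendix C: Proof of Proposition 2

Crossing symmetry and the leading terms are immediate from (5.1).

**Poles at zeros of $Q$.** Condition (5.4) says that $Z_1+X$ is regular at the zeros of $Q_0$. Its image under $u\to-4-u$ says that $X+Z_4$ is regular at those of $Q_3$. Crossing treats $Z_4+Y$ at $Q_2$ and $Y+Z_7$ at $Q_5$.

For $\bar\Lambda$, cancelling common factors gives

$$-\tfrac1{16}\bar\Lambda(u-\tfrac12)=W_0+W_4+\sum_{i=1}^3(W_i+W_i^*),$$

where $*$ means $u\to-5-u$, and

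$$
\begin{aligned}
W_0&=u(u+5)P_0P_5\frac{\tau_0\tau_1}{Q_0Q_4},\\
W_1&=\frac{(u+1)(u+\frac12)(u+\frac32)(u+5)}{(u+2)(u+\frac52)}P_3P_5\frac{\tau_{-1}}{Q_2},\\
W_2&=\frac{(u+\frac12)(u+\frac32)(u+5)}{u+3}P_2P_5\frac{Q_{-1}Q_3}{Q_1Q_2},\\
W_3&=\frac{(u+1)(u+\frac12)(u+5)}{u+2}P_1P_5\frac{Q_{-1}Q_3\tau_1}{Q_0Q_1Q_4},\\
W_4&=\frac{(u+1)(u+\frac12)(u+4)(u+\frac92)}{(u+2)(u+3)}P_1P_4\frac{Q_{-1}Q_5}{Q_0Q_4}.
\end{aligned}
$$

These come from $XY^-$, $Z_1X^-$, $Z_1Z_4^-$, $Z_1Y^-$ and $Z_1Z_7^-$, in that order. The cancellations above apply to $W_0+W_3$ and $W_4+W_3^*$ at $Q_0$, to $W_2+W_3$ at $Q_1$, and to $W_1+W_2$ at $Q_2$. Symmetry gives the rest.

**Fixed poles.** At $u=-2$ the residues cancel in $Z_1+Z_4$, in $W_1+W_3$ and in $W_4+W_2^*$. This uses only the symmetries of $P,Q,\tau$. Crossing removes the mirror poles. An even function has no simple pole at its centre, which disposes of $u=-3$ for $\Lambda$ and $u=-\frac52$ for $\bar\Lambda(u-\frac12)$. Thus both are polynomials.

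**The relations.** At $u=0,\pm\theta_j$ only the term $Z_1$ of $\Lambda$ survives, and $Z_1^-=0$. This gives (4.6) and (4.8). The identity $Z_1(u)Z_1(-u)=\varphi(u)\varphi(-u)$ gives (4.3). Cancelling factors also gives, componentwise,

$$Z_1(u)\cdot(Z_4,Y,Z_7)(u-4)=\varphi(u)\cdot(Z_1,X,Z_4)(u-2).\tag{C.1}$$

At $u=\theta$ these are exactly the surviving terms of $\Lambda(\theta-4)$ and $\Lambda(\theta-2)$. This proves (4.4).

By (C.1) and $Z_4(\theta-3)=0$, the quantity $\Lambda(\theta)B(\theta-3)/\varphi(\theta)$ equals

$$(Z_1+X+Z_4)Z_1^-+Z_4(X+Y)^-+XX^-\qquad\text{at }u=\theta-2 .$$

Adding $B(\theta-2)$ gives $(Z_1+X+Z_4)(Z_1+X+Y+Z_7)^-=\Lambda\Lambda^-$. This is (4.5). ∎

To recover the expanded formula of [1] for $\tilde\Lambda$, multiply the last line of (5.1), taken at $u-2$, by $\varphi(u)$. Then use (C.1), the identity $Z_2(u)Z_3(u-3)=Z_1(u)Z_4(u-3)$, and their crossing images. The last term of that formula should begin with $Z_2(u)$, as its periodic counterpart in [1] does.

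## Appendix D: Proof of Proposition 3

We use the following case of a theorem of Scherbak and Varchenko [17, Theorems 5 and 7 of the arXiv version], with exponents $(m_1,\dots,m_N,-1)$.

*Let $m_j$ be positive integers with $\sum_j m_j-1\ge2r$. For generic $\zeta_j$, all solutions of*

$$\sum_j\frac{m_j}{\xi_i-\zeta_j}-\frac1{\xi_i}-\sum_{l\ne i}\frac2{\xi_i-\xi_l}=0,\qquad i=1,\dots,r,\tag{D.1}$$

*are nondegenerate. Up to permutations, their number is the coefficient of $z^r$ in $\prod_j(1+z+\dots+z^{m_j})$.*

### D.1 Construction of Bethe pairs

Put $s=2+x$, and introduce the even polynomials $\hat Q(v)=Q(v-\frac12)$ and $\hat\tau(v)=\tau(v-2)$. For each pair of zeros $\pm v$ of $\hat Q$, condition (5.4) consists of the two equations

$$\hat\tau(v+\tfrac{3\eta}2)=-\frac{v(v+\frac\eta2)}{(v-\frac\eta2)(v+\frac{3\eta}2)}\,\frac{P(v+\frac\eta2)}{P(v-\frac\eta2)}\,\frac{\hat Q(v-\eta)\hat Q(v+3\eta)}{\hat Q(v+\eta)},\qquad\eta=\pm1.\tag{D.2}$$

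Let $\theta_j=\vartheta_j/\varepsilon$ with generic $\vartheta_j$. Choose a set $I$ of sites and an integer $r\ge0$ with $|I|+2r=L$. Place the zeros, together with their negatives, as follows.

- For $j\in I$, $\hat Q$ vanishes at $\theta_j+a_j$ and $\hat\tau$ at $\theta_j+b_j$.
- For $i=1,\dots,r$, $\hat Q$ vanishes at $y_i/\varepsilon\pm\delta_i$, and $\hat\tau$ has the factor $(v-y_i/\varepsilon)^2+e_i(v-y_i/\varepsilon)+f_i$.

At $\varepsilon=0$, the equations for $j\in I$ are

$$s(a_j-b_j+\tfrac{3\eta}2)=3\eta\,q^{\eta},\qquad q=\frac{a_j+\frac12}{a_j-\frac12}.$$

They give $q+q^{-1}=s$ and have two nondegenerate solutions.

For the $i$-th cluster, write $v=y_i/\varepsilon+\eta w$ with $w=\pm\delta_i$. Expanding the distant factors of (D.2) gives

$$s\big[(w+\tfrac32)^2+f_i+\eta e_i(w+\tfrac32)\big]=F(w)\big[1+\varepsilon(C_i+\eta G_i)+O(\varepsilon^2)\big],\tag{D.3}$$

where $F(w)=3(2w-1)(2w+3)/(2w+1)$, and $C_i,G_i$ are independent of $w$ and $\eta$.

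The first fraction in (D.2) contributes $-1/(2y_i)$ to $G_i$. The ratio of $P$'s contributes $\sum_j2y_i/(y_i^2-\vartheta_j^2)$. Each distant zero of $\hat Q$ near $y/\varepsilon$, with its companion zero of $\hat\tau$, contributes $-1/(2(y_i-y))$. This includes the two zeros near $-y_i/\varepsilon$. Hence $G_i/y_i$ is the left side of (D.1), with

$$\xi_i=y_i^2,\qquad \zeta_j=\vartheta_j^2,\qquad m_j=1\ \ (j\in I),\qquad m_j=2\ \ (j\notin I).$$

At $\varepsilon=0$, the part of (D.3) even in $\eta$ gives $\delta_i^2=\frac14-\frac2x$ and fixes $f_i$, nondegenerately. In the odd part put $e_i=\varepsilon e_i'$ and divide by $\varepsilon$. The limit is

$$s\,e'_i\,(w+\tfrac32)=F(w)\,G_i,\qquad w=\pm\delta_i .$$

The function $F(w)/(w+\frac32)=6(2w-1)/(2w+1)$ is injective, so this is equivalent to $e_i'=G_i=0$.

The quoted theorem applies, because $L\le2N-1$. The implicit function theorem now continues every limiting solution to a nondegenerate solution for small $\varepsilon\neq0$. The resulting $Q$ are distinct. They are regular, because $a_j$ and $\delta_i$ are transcendental. Their number is the coefficient of $z^L$ in

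$$\big[(1+z^2+z^4)+2z(1+z^2)\big]^N,$$

which is $\dim\mathcal H_L$ by (3.1).

They give distinct $\Lambda$. Indeed, $\Lambda$ determines $Q_{-1}/Q_0$ at the $2N\ge4L$ zeros of $P$. If $Q$ and $Q'$ give the same values, then $Q_{-1}Q'_0-Q_0Q'_{-1}$ vanishes, having degree less than $4L$. So $Q=Q'$.

### D.2 Identification of the sector

It remains to show that these eigenvalues occur on $\mathcal H_L$. Add a first site $*$ with a large inhomogeneity $\theta_*$. Each of our Bethe pairs persists, being nondegenerate. For generic inhomogeneities, Propositions 1 and 2 make it a joint eigenvalue of the longer chain.

By (2.1) and (A.4), the transfer matrix of that chain at $u=\theta_*$ is

$$24\,U_*(u)\operatorname{tr}_0\big[K_0^+\mathcal P_{0*}R_{0*}(2u)\big]=-96(u+1)(u+6)(2u+5)\,U_*(u)(1-2u\tilde\sigma_*),$$

where $U$ belongs to the original chain. Compare this with the value $Z_1(\theta_*)$ for the longer chain. We find that

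$$\mathcal T=\frac{U_*(u)(1-2u\tilde\sigma_*)}{(1+2u)^2P_1P_4P_6}\bigg|_{u=\theta_*}$$

has the eigenvalue $Q(\theta_*-1)/Q(\theta_*)=1-2L/\theta_*+O(\theta_*^{-2})$. On the other hand, $\mathcal T=\sigma\tilde\sigma+\mathcal A/\theta_*+O(\theta_*^{-2})$, where $\sigma,\tilde\sigma$ act on the site $*$ and

$$\mathcal A=\sum_j\big[(\Omega_{*j}-2)\sigma\tilde\sigma+\sigma(\Omega_{*j}-2)\tilde\sigma\big]-\tfrac12(1+\sigma)\tilde\sigma-\tfrac12\sigma(1+\tilde\sigma).$$

Let $\pi$ be the spectral projector of $\sigma\tilde\sigma$ for the eigenvalue 1. Its image is spanned by the vectors of charges $2,0,-2$, on which $\sigma=\tilde\sigma=-1,1,-1$.

Only the part of $\mathfrak g_2$ commuting with $\sigma$ enters $\Omega+\sigma\Omega\sigma$. Its components of nonzero charge have no matrix elements between these three vectors. The charge-zero subalgebra of $\mathfrak g_2$ is $\mathbb CJ\oplus sl_2$, and this $sl_2$ annihilates them. The coefficient of $J\otimes J$ in $\Omega$ is $\frac12$, since $\Omega=2$ on $e\otimes e$. Hence, on the image of $\pi$,

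$$\pi\mathcal A\pi=J_*\sum_jJ_j-4N-(1+\sigma).$$

Let $\Psi$ be a limit of unit joint eigenvectors as $\theta_*\to\infty$. Then $\pi\Psi=\Psi$, and applying $\pi$ to the eigenvalue equation gives $\pi\mathcal A\Psi=-2L\Psi$. The component of $\Psi$ with $J_*=0$ vanishes, because $L\ne2N+1$. The components with $J_*=\pm2$ have $\sum_jJ_j=\pm(2N-L)$.

A nonzero component is an eigenvector of the original chain with our joint eigenvalue. By section 3, this eigenvalue occurs on $\mathcal H_L$.

We have found $\dim\mathcal H_L$ distinct joint eigenvalues on $\mathcal H_L$, so there are no others. This holds on a nonempty open set of inhomogeneities. The assertion is a constructible condition on $\theta$, so it holds generically. ∎
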